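\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ann}{ann}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hr}{\widehat{R}}
\newcommand{\size}[1]{\lvert #1 \rvert}

\begin{document}
\title[A Short Proof of the Extension Theorem]{A Short Proof of the Extension Theorem for Bi-invariant Weights over Frobenius Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnilke, Greferath, Honold, Wood, and Zumbr\"agel proved that a bi-invariant weight on a Frobenius bimodule has the extension property if certain M\"obius sums are nonzero. We prove this by induction on the size of the code, by counting the zero coordinates of subcodes. The proof is self-contained and needs invariance on one side only. We also show that the condition is necessary for bi-invariant weights.
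\end{abstract}

\keywords{Frobenius ring, Frobenius bimodule, linear code, extension theorem, M\"obius function}

\maketitle

\section{Introduction}

In the early 1960s MacWilliams \cite{macwilliams} showed that a linear code over a finite field is determined, up to permuting and rescaling its coordinates, by its linear structure and its Hamming weights: an isomorphism between codes that preserves the weight is the restriction of a monomial transformation. As rings and modules came into use as alphabets, so did other weights, and it became natural to ask: \emph{For which weights does this remain true?} Those weights are said to have the \emph{extension property}.

The Hamming and homogeneous weights were settled first, over finite Frobenius rings \cite{wood:duality, greferath-schmidt} and then over Frobenius bimodules \cite{GNW}. Among weights that are invariant under units on both sides, called \emph{bi-invariant}, the rational ones with the extension property were characterized over principal ideal rings in \cite{GHMWZ}, by triangularizing a matrix of weights. Gnilke, Greferath, Honold, Wood, and Zumbr\"agel \cite[Theorem~4.4]{GGHWZ} then proved that a bi-invariant weight $w$ on any Frobenius bimodule $A$ has the extension property provided that
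\[ \sum_{aR \subseteq S} w(a)\, \mu(0,aR) \neq 0 \]
for every nonzero right submodule $S \subseteq A$. Here $\mu$ is the M\"obius function of the poset of cyclic right submodules. Their proof carries $w$ into a semigroup ring by a Fourier transform, solves a convolution equation there to obtain the homogeneous weight from $w$, and then applies the extension theorem of \cite{GNW}.

This paper gives a direct proof, which uses no semigroup ring, no Fourier transform, and no homogeneous weight. Suppose an isometry $f$ extends on every proper subcode, and let $x$ be a codeword. Comparing the zero coordinates of subcodes shows that $x$ and $f(x)$ have equally many entries in each nonzero submodule of the module $S$ generated by their entries. These equations are the recursion that defines $\mu$. Consequently $w(x)-w(f(x))$ is an integer multiple of the displayed sum, and the integer is zero only if $x$ and $f(x)$ agree up to order and units. Left invariance of $w$ plays no part.

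The supporting lemmas are known, and we include their short proofs. In particular, the passage from single codewords to the whole code (Lemma~\ref{lem:local}) is Wood's theorem on symmetrized weight compositions \cite{wood:swc, wood:turkey}, proved by the method of Ward and Wood \cite{ward-wood}. Our contribution is Lemma~\ref{lem:key} and the induction built on it. Its closest relatives concern the Hamming weight over non-Frobenius alphabets: M\"obius values occur as multiplicities in Wood's unextendable isometries \cite{wood:converse}, and in the study of the shortest such isometries by Dyshko \cite{dyshko} and by Xu, Kan, and Han \cite[Section~5]{XKH}. For arbitrary weights there is a determinant criterion of Dyshko and Wood \cite{dyshko-wood}. We have not compared it in detail with the supplementary results of Section~\ref{sec:converse}, and we claim no priority for those.

The paper is arranged as follows. Section~\ref{sec:prelims} collects three standard facts. Section~\ref{sec:words} compares a codeword with its image, and Section~\ref{sec:main} deduces the main theorem. An example follows in Section~\ref{sec:example}. Section~\ref{sec:converse}, which is not needed for the main theorem, proves a converse.

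\section{Preliminaries} \label{sec:prelims}

Throughout, $R$ is a finite ring with $1$, and $\U$ is its group of units. We take for granted the basic facts on the complex characters of a finite abelian group $G$. There are $\size{G}$ of them, and they are linearly independent. Characters of a subgroup $H$ extend to $G$, and for $g \notin H$ some character of $G$ is trivial on $H$ but not at $g$.

The character group $\hr$ of $(R,+)$ is a bimodule, with $({}^s\pi)(r) = \pi(rs)$ and $\pi^s(r) = \pi(sr)$. We fix a \emph{Frobenius bimodule} $A$, that is, an $R$-bimodule isomorphic to $\hr$ as a left module and also as a right module. The first two lemmas can be found in \cite[Section~5.2]{wood:turkey} and \cite[Section~2]{GL-P}.

\begin{lemma} \label{lem:chi}
There is a character $\chi$ of $A$ such that
\begin{enumerate}
\item no nonzero right or left submodule lies in $\ker\chi$;
\item every character of $A$ has the form $a \mapsto \chi(ra)$ with $r \in R$.
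\end{enumerate}
\end{lemma}

\begin{proof}
Take an isomorphism $\theta: A_R \to \hr_R$ and put $\chi(a) = \theta(a)(1)$. Then $\chi(as) = \theta(a)(s)$, which gives (1) for right submodules. So if $a \mapsto \chi(ra)$ is trivial, then $rA = 0$. As ${}_RA \cong {}_R\hr$, this means $\pi(r) = ({}^r\pi)(1) = 1$ for all $\pi \in \hr$, whence $r=0$. The homomorphism $r \mapsto \chi(r\,\cdot\,)$ is thus injective, and (2) follows from $\size{R} = \size{A}$. Finally, if $Ra \subseteq \ker\chi$, then all characters are trivial at $a$ by (2), so $a = 0$.
\end{proof}

For a right submodule $T \subseteq A$, let $\ann(T)$ be the left ideal $\{ r \in R : rT = 0\}$.

\begin{lemma} \label{lem:ann}
An element $a \in A$ lies in $T$ if and only if $\ann(T)\, a = 0$.
\end{lemma}

\begin{proof}
One direction is clear. If $a \notin T$, choose a character $\chi(r\,\cdot\,)$ that is trivial on $T$ but not at $a$. Then $ra \neq 0$, while the right submodule $rT$ lies in $\ker\chi$ and so is zero.
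\end{proof}

The next lemma goes back to Bass; see \cite[Proposition~5.1]{wood:duality}. We use Roquette's counting argument for Gasch\"utz's lemma \cite[Lemma~17.7.2]{fried-jarden}.

\begin{lemma} \label{lem:bass}
If $aR = bR$ in a right $R$-module, then $b \in a\U$. The analogous statement holds for left modules.
\end{lemma}

\begin{proof}
Consider the right ideals $I$ with $aI = aR$. For such an $I$ and a generator $c$ of $aR$, let $N(I,c)$ count the $r \in R$ with $rR = I$ and $ar = c$. The equation $ar = c$ has $\size{I}/\size{aR}$ solutions in $I$, and each generates a right ideal $J \subseteq I$ with $aJ = aR$. Thus $\sum_{J} N(J,c) = \size{I}/\size{aR}$, the sum being over all such $J$. By induction on $\size{I}$, the number $N(I,c)$ does not depend on $c$. Hence $N(R,b) = N(R,a) \geq 1$, so $b = au$ with $uR = R$. Since $R$ is finite, $u$ is a unit. For left modules, pass to the opposite ring.
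\end{proof}

Let $P$ be the poset of cyclic right submodules of $A$. A sum over $aR \subseteq S$ has one term for each member of $P$ contained in $S$. The values $\mu(0,\cdot)$ of the M\"obius function of $P$ are defined recursively by $\mu(0,0) = 1$ and
\begin{equation} \label{eq:mu}
\sum_{aR \subseteq T} \mu(0,aR) = 0 \qquad (0 \neq T \in P).
\end{equation}

\section{Comparing Codewords} \label{sec:words}

No weight appears in this section. A \emph{linear code} is a left submodule $C \subseteq A^n$, a \emph{subcode} is a left submodule of $C$, and homomorphisms of codes are left $R$-linear. A \emph{monomial transformation} of $A^n$ is a map
\[ (x_1, \ldots, x_n) \mapsto (x_{\sigma(1)} u_1, \ldots, x_{\sigma(n)} u_n), \]
where $\sigma$ is a permutation and $u_1, \ldots, u_n \in \U$. We say that a homomorphism $f: C \to A^n$ \emph{extends} if it is the restriction of a monomial transformation.

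For $x, y \in A^n$, write $x \sim y$ if some monomial transformation sends $x$ to $y$, and define $\eta = \eta_{x,y}$ on $P$ by
\[ \eta(aR) = \size{\{ i : x_i R = aR \}} - \size{\{ i : y_i R = aR \}} . \]
By Lemma~\ref{lem:bass}, $x \sim y$ if and only if $\eta = 0$.

\begin{lemma}[Wood \cite{wood:swc, wood:turkey}] \label{lem:local}
If a homomorphism $f: C \to A^n$ satisfies $x \sim f(x)$ for every $x \in C$, then $f$ extends.
\end{lemma}

\begin{proof}
Write $f = (f_1, \ldots, f_n)$. The hypothesis gives
\[ \sum_{i=1}^n \sum_{u \in \U} \chi(f_i(x) u) = \sum_{j=1}^n \sum_{u \in \U} \chi(x_j u) \qquad (x \in C). \]
Each term is a character of $C$. By linear independence, there are an index $\sigma(1)$ and a unit $u_1$ with $\chi(f_1(x)) = \chi(x_{\sigma(1)} u_1)$ for all $x \in C$. The elements $f_1(x) - x_{\sigma(1)} u_1$ form a left submodule inside $\ker\chi$, so they are all zero. The inner sums for $i = 1$ and $j = \sigma(1)$ therefore coincide. Cancel them, and repeat with $f_2, \ldots, f_n$.
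\end{proof}

The following count is the heart of the proof.

\begin{lemma} \label{lem:key}
Let $f: C \to A^n$ be a homomorphism whose restriction to each proper subcode extends. Let $x \in C$ and $y = f(x)$, and let $S \subseteq A$ be the right submodule generated by the entries of $x$ and $y$. Then $\eta = \eta_{x,y}$ satisfies
\[ \eta(aR) = \eta(0)\, \mu(0,aR) \qquad \text{for all } aR \subseteq S. \]
\end{lemma}

\begin{proof}
Let $T \subseteq S$ be a nonzero cyclic right submodule, and put $I = \ann(T)$. The subcode $Ix$ does not contain $x$. Indeed, if $x = rx$ with $r \in I$, then also $y = ry$, so $r$ fixes every element of $S$, although it annihilates $T$.

Thus $Ix$ is a proper subcode, and some monomial transformation maps it onto $f(Ix) = Iy$. In particular, $Ix$ and $Iy$ have the same number of identically zero coordinates. By Lemma~\ref{lem:ann}, the $i$th coordinate vanishes on $Ix$ exactly when $x_i \in T$, and likewise for $y$. So $x$ and $y$ have equally many entries in $T$; that is,
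\[ \sum_{aR \subseteq T} \eta(aR) = 0 . \]
This is the recursion \eqref{eq:mu}, with initial value $\eta(0)$ in place of $1$.
\end{proof}

\section{The Main Theorem} \label{sec:main}

A \emph{weight} is a function $w: A \to \C$ with $w(0) = 0$. For $x \in A^n$ we set $w(x) = \sum_i w(x_i)$. The weight is \emph{right-invariant} if $w(au) = w(a)$ for all $a \in A$ and $u \in \U$, and \emph{bi-invariant} if in addition $w(ua) = w(a)$. For right-invariant $w$, the value $w(a)$ depends only on $aR$ by Lemma~\ref{lem:bass}, and we may define
\[ W(S) = \sum_{aR \subseteq S} w(a)\, \mu(0,aR) \]
for each right submodule $S \subseteq A$.

\begin{defn}
A right-invariant weight $w$ has the \emph{extension property} if, for all $n$ and all linear codes $C \subseteq A^n$, every injective homomorphism $f: C \to A^n$ that preserves $w$ extends.
\end{defn}

The bi-invariant case of the next theorem is \cite[Theorem~4.4]{GGHWZ}.

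\begin{theorem} \label{thm:main}
Let $w$ be a right-invariant weight on a Frobenius bimodule $A$. If $W(S) \neq 0$ for every nonzero right submodule $S \subseteq A$, then $w$ has the extension property.
\end{theorem}

\begin{proof}
Let $f: C \to A^n$ be a homomorphism that preserves $w$. By induction on $\size{C}$, we may assume that its restriction to each proper subcode extends. Take a nonzero $x \in C$, and let $y$, $S$, and $\eta$ be as in Lemma~\ref{lem:key}. Then $S \neq 0$, and $\eta(aR) = 0$ unless $aR \subseteq S$. By that lemma,
\begin{equation} \label{eq:main}
0 = w(x) - w(y) = \sum_{aR \subseteq S} w(a)\, \eta(aR) = \eta(0)\, W(S).
\end{equation}
Hence $\eta(0) = 0$, and so $\eta = 0$ by the same lemma. Thus $x \sim f(x)$ for every $x \in C$, and $f$ extends by Lemma~\ref{lem:local}.
\end{proof}

A finite ring is Frobenius exactly when it is a Frobenius bimodule over itself \cite{wood:duality}, so we have the following special case.

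\begin{corollary}
A right-invariant weight on a finite Frobenius ring has the extension property if $W(S) \neq 0$ for every nonzero right ideal $S$.
\end{corollary}

\begin{rem}
The proof did not use the injectivity of $f$, which is a consequence of the other hypotheses.
\end{rem}

\section{Example} \label{sec:example}

The mechanism of Lemma~\ref{lem:key} is already visible in words of length three.

\begin{example} \label{ex:matrix}
Let $A = R = M_2(\F_2)$, and let $e_1, e_2, e_3$ be matrices whose column spaces are the three lines of $\F_2^2$. The right ideals are $0$, the three $e_jR$, and $R$, with M\"obius values $1$, $-1$, and $2$, respectively. A right-invariant weight is an arbitrary choice of $w(e_1)$, $w(e_2)$, $w(e_3)$, and $w(1)$; it is bi-invariant when the first three values agree. Theorem~\ref{thm:main} gives the extension property if none of
\[ W(e_jR) = -w(e_j), \qquad W(R) = 2w(1) - w(e_1) - w(e_2) - w(e_3) \]
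is zero.

Now take $x = (0,1,1)$ and $y = (e_1,e_2,e_3)$, and define $f$ on $Rx$ by $f(rx) = ry$. A matrix $r$ of rank one kills one line and maps the other two onto its column space, so $rx \sim ry$. By Lemma~\ref{lem:local}, $f$ extends on every proper subcode. As Lemma~\ref{lem:key} predicts, $\eta_{x,y} = \mu(0,\cdot)$. For a unit $u$ we have $w(ux) - w(uy) = W(R)$. So if $W(R) = 0$, then $f$ preserves $w$ but does not extend.
\end{example}

\section{A Converse} \label{sec:converse}

The construction in Example~\ref{ex:matrix} works in general. It follows the pattern of the counterexamples in \cite{wood:converse} and \cite[Section~3]{GHMWZ}. We need a formula of Honold \cite{honold}.

\begin{lemma} \label{lem:honold}
For $a \in A$ we have $\mu(0,aR) = \sum_{b \in a\U} \chi(b)$. Moreover, the sum in \eqref{eq:mu} vanishes for every nonzero right submodule $T$, cyclic or not.
\end{lemma}

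\begin{proof}
Call the character sum $g(aR)$. Then $g(0) = 1$. For a nonzero right submodule $T$, Lemma~\ref{lem:bass} gives $\sum_{aR \subseteq T} g(aR) = \sum_{b \in T} \chi(b)$, which is zero because $\chi$ is nontrivial on $T$. Both claims follow.
\end{proof}

For instance, the Hamming weight has $W(S) = -1$ for all $S \neq 0$, so its extension theorem is a special case of Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:converse}
A right-invariant weight $w$ on $A$ has the extension property if and only if, for each nonzero right submodule $S \subseteq A$, there is a unit $u$ with $W(uS) \neq 0$. In particular, the condition of Theorem~\ref{thm:main} is necessary when $w$ is bi-invariant.
\end{theorem}

\begin{proof}
Left multiplication by a unit $u$ is an automorphism of $P$, so
\[ W(uS) = \sum_{aR \subseteq S} w(ua)\, \mu(0,aR). \]
This equals $W(S)$ if $w$ is bi-invariant, so the second assertion follows from the first. For sufficiency, repeat the proof of Theorem~\ref{thm:main}, replacing \eqref{eq:main} by $0 = w(ux) - w(uy) = \eta(0)\, W(uS)$.

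For necessity, suppose $S \neq 0$ and $W(uS) = 0$ for all $u \in \U$. Begin two words $x$ and $y$ with a list of all elements of $S$. Then, for each $aR \subseteq S$, append $\size{\mu(0,aR)}$ copies of $a$, to $x$ if $\mu(0,aR) > 0$ and to $y$ otherwise. The words have the same length by Lemma~\ref{lem:honold}. Both have left annihilator $\ann(S)$, so $f(rx) = ry$ defines an injective homomorphism on $Rx$. It does not extend, because $x$ has one more zero entry than $y$.

It remains to check that $f$ preserves $w$. For $r \in R$, Lemma~\ref{lem:honold} gives
\begin{equation} \label{eq:diff}
w(rx) - w(ry) = \sum_{aR \subseteq S} w(ra)\, \mu(0,aR) = \sum_{a \in S} w(ra)\, \chi(a).
\end{equation}
Consider the right submodule $K = \{ a \in S : ra = 0 \}$. If $K \neq 0$, then $w(ra)$ is constant on each coset of $K$, and $\chi$ sums to zero over each coset, so \eqref{eq:diff} vanishes.

If $K = 0$, then $ra \mapsto \chi(a)$ is a character of $rS$. Extend it to $A$ and write it as $\chi(s\,\cdot\,)$. The right submodule $(sr-1)S$ lies in $\ker\chi$, so it is zero, and $srx = x$. Hence $Rrx = Rx$, and Lemma~\ref{lem:bass} provides a unit $u$ with $rx = ux$. Then $ry = uy$ as well, and \eqref{eq:diff} equals $W(uS) = 0$.
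\end{proof}

\end{document}
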